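\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathcal Z}
\newcommand{\G}{\mathcal G}
\newcommand{\ms}{\mathfrak m}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\tr}{tr}

\title{Near-minimax tomography with symmetric Gamma process mixtures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We use location-scale mixtures of Gaussians, driven by a symmetric Gamma process, as priors in ill-posed linear inverse problems, and we prove that the posterior satisfies an oracle inequality at every frequency. As a consequence, one fixed prior inverts the X-ray transform at the minimax rate, up to logarithms, simultaneously for piecewise smooth images with curved or flat edges and for bounded images of bounded variation, in every dimension. In the plane it attains the Cand\`es--Donoho rate $n^{-2/5}$. The proof transports the mixing measure along the heat flow.
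\end{abstract}

\maketitle

\section{Introduction}

Kernel mixture priors describe an unknown function as
\begin{equation}\label{eq:mix}
f(\cdot)=\int K(\theta;\cdot)\,Q(d\theta),
\end{equation}
with $Q$ a random signed measure \cite{JZ,WCT}. Their appeal is that each component has its own position, size and orientation, so that the mixture can follow edges. Naulet and Barat \cite{NB} take for $Q$ a symmetric Gamma process. They argue that such priors are most useful in inverse problems, and illustrate this by reconstructing the Shepp--Logan phantom from noisy Radon data with anisotropic Gaussians. The same representation is now common in computed tomography, under the name of Gaussian splatting \cite{Zha}. The theory in \cite{NB}, however, covers only direct observation of a H\"older function, and for location-scale mixtures it gives a suboptimal rate; see also \cite{CDB,NR}.

The benchmark for tomography is due to Cand\`es and Donoho \cite{CD}. For a planar image which is smooth away from a $C^2$ edge, and at noise level $n^{-1/2}$, linear methods have mean squared error $n^{-1/4}$ and wavelet shrinkage has $n^{-1/3}$. Curvelet thresholding reaches the optimal order $n^{-2/5+o(1)}$, and so do shearlets \cite{CEGL}. Images of bounded variation are treated by a variational method in \cite{AM}. On the Bayesian side, contraction rates in inverse problems are available for Gaussian and random series priors \cite{Ray,MNP,GVY,AW,AC}, and for location mixtures with one common bandwidth \cite{KS}. These results concern isotropic smoothness classes. To our knowledge no posterior distribution has been shown to attain the rate $n^{-2/5}$, and no optimal rate in tomography is known for a mixture whose components have their own scales.

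The usual method \cite{Ray,KS} first proves contraction for the transformed image by means of tests. It then inverts the operator on a set whose complement has very small prior mass. The following heuristic shows why this is not enough here. A piecewise constant planar image calls for about $n^{1/5}$ Gaussians. Add to these $n^{1/5}$ parallel ridges of alternating heights $\pm1$, length $1$ and width $n^{-1/2}$. The logarithm of the prior mass and the misfit to the data change by logarithmic factors only, but the squared error rises to $n^{-3/10}$. One has to show that the posterior avoids such components, although neither tests nor prior mass rule them out.

In the first part of the paper we do this for all translation invariant problems with degree of ill-posedness less than one. The result is an oracle inequality (Theorem~\ref{thm:oracle}). It rests on the fact that a blurred Gaussian is again a Gaussian, so that the heat semigroup acts on the mixing measure. We blur all the significant components of a posterior draw, then add a few new ones to undo the blurring of the true image. This move damps the high frequencies of the error, and the prior density gained by thickening the components exceeds what they could earn by fitting the noise. Changes of variables in the posterior have been used for other purposes in \cite{CR,HRS}. The move used here appears to be new.

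In the second part we deduce adaptive rates for the X-ray transform (Theorem~\ref{thm:rates}), which are minimax up to logarithms.

\section{Symmetric Gamma process mixtures}

\subsection{Location-scale mixtures}
Let $d\ge2$. For $\mu\in\R^d$ and a symmetric positive definite matrix $\Sigma$, put
\[
g_{\mu,\Sigma}(x)=\exp\{-\tfrac12(x-\mu)^\top\Sigma^{-1}(x-\mu)\},
\]
and let $w(\Sigma)$ be the smallest eigenvalue of $\Sigma$. Fix $\alpha,\eta>0$ and $q>3$. Our base measure is $\alpha F$, where $F$ is the probability measure
\begin{equation}\label{eq:base}
F(d\mu\,d\Sigma)\propto\exp\{-|\mu|^2-\tr\Sigma-V(w(\Sigma))\}\,d\mu\,d\Sigma,\qquad V(w)=\log^q(1+1/w).
\end{equation}
Thus thin components are penalized more than by any polynomial tail, and much less than by an inverse-Wishart law.

Let $\Pi$ be the law of a Poisson process $\omega=\sum_i\delta_{z_i}$, with \emph{atoms} $z_i=(u_i,\mu_i,\Sigma_i)$ and intensity
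\[
\nu(dz)=\alpha|u|^{-1}e^{-\eta|u|}\,du\,F(d\mu\,d\Sigma)=:\varrho(z)\,|u|^{-1}du\,d\mu\,d\Sigma .
\]
Then $Q=\sum_iu_i\delta_{(\mu_i,\Sigma_i)}$ is the symmetric Gamma random measure of \cite{NB}, and \eqref{eq:mix} becomes
\[
f=f_\omega=\sum_iu_i\,g_{\mu_i,\Sigma_i}.
\]
The prior depends neither on the noise level, nor on the operator, nor on any smoothness index.

\subsection{Convergence of mixtures}
The norms $\|g_{\mu,\Sigma}\|_1$ and $\|g_{\mu,\Sigma}\|_2^2$ are constant multiples of $\sqrt{\det\Sigma}$. By Campbell's formula, $\sum_i|u_i|(\|g_{\mu_i,\Sigma_i}\|_1+\|g_{\mu_i,\Sigma_i}\|_2)$ has finite cumulants of all orders. So the series converges almost surely in $L^1\cap L^2$, and $\|f\|_2$ has finite prior moments of all orders.

\section{Rates of convergence}

\subsection{Notations}
\begin{itemize}
\item We write $L=\log n$. Constants $C,c>0$ may change from line to line, and never depend on $n$ or on the true image within the class considered. The integer $n$ is assumed larger than such a constant.
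\item The unitary Fourier transform of $\varphi$ is $\hat\varphi$. For $\Gamma\subset\R^d$, $\|\varphi\|_\Gamma^2=\int_\Gamma|\hat\varphi|^2$.
\item $C^\beta$ is the H\"older space defined through derivatives of order strictly smaller than $\beta$. In particular $C^1$ means Lipschitz.
\item Given $K\ge1$, $\G_N$ is the set of sums of $N$ terms $u\,g_{\mu,\Sigma}$ with
\[
n^{-K}\le|u|\le L,\qquad|\mu|\le L,\qquad n^{-K}I\preceq\Sigma\preceq LI,
\]
and $\G_0=\{0\}$.
\end{itemize}

\subsection{The model}
We observe $Y=Af_0+n^{-1/2}W$, where $A$ is a linear operator with values in a separable Hilbert space and $W$ is white noise on that space. We assume that
\begin{equation}\label{eq:op}
\|\varphi\|_A^2:=\|A\varphi\|^2=\int m(\xi)|\hat\varphi(\xi)|^2d\xi,\qquad
\frac{\one_\Gamma(\xi)}{M(1+|\xi|)^{2a}}\le m(\xi)\le\frac{M}{|\xi|^{2a}},
\end{equation}
for an even function $m$, constants $0<a<1$ and $M\geq1$, and a set $\Gamma$ of visible frequencies. Note that $\|\varphi\|_A\le C(\|\varphi\|_1+\|\varphi\|_2)$.

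The main example is the X-ray transform, which integrates over all lines of $\R^d$ and is the Radon transform when $d=2$. By the Fourier slice theorem it has $m(\xi)=c_d|\xi|^{-1}$, so that $a=1/2$ and $\Gamma=\R^d$; see \cite{Nat}. Planar limited-angle tomography has $a=1/2$, with $\Gamma$ the cone of normals to the observed lines. Deconvolution problems of degree less than one are also covered.

With $Z(\varphi)=W(A\varphi)$, the posterior distribution is
\[
\Pi_Y(d\omega)\propto e^{\ell(f_\omega)}\Pi(d\omega),\qquad
\ell(f)=-\tfrac n2\|f-f_0\|_A^2+\sqrt n\,Z(f-f_0).
\]

\subsection{A general result}
For $\lambda\ge1$ we measure the error near frequency $\lambda$ by
\[
\|\varphi\|_{(\lambda)}^2=\int\min\bigl\{(|\xi|/\lambda)^{2-2a},\,(\lambda/|\xi|)^{2a}\bigr\}\,|\hat\varphi(\xi)|^2d\xi .
\]
The sum of these quantities over $\lambda=2,4,8,\dots$ is at most $C\|\varphi\|_2^2$. Estimating one coefficient at frequency $\lambda$ costs a variance $\lambda^{2a}/n$. The ideal risk at that frequency and the ideal risk for estimating $Af_0$ are therefore
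\begin{align*}
R_n(\lambda)&=\min_{N\ge0}\ \min_{f_*\in\G_N}\Bigl\{\frac{\lambda^{2a}N}{n}+\|f_0-f_*\|_{(\lambda)}^2\Bigr\},\\
r_n&=\min_{N\ge0}\ \min_{f_*\in\G_N}\Bigl\{\frac{N+1}{n}+\|f_0-f_*\|_A^2\Bigr\}.
\end{align*}
The best mixture may differ from one frequency to another.

\begin{theorem}\label{thm:oracle}
Assume \eqref{eq:op}, and let $K\ge1$ and $\gamma>0$. For every $f_0$ with $\|f_0\|_1+\|f_0\|_2\le M$, with probability at least $1-C/n$,
\[
\int\|f-f_0\|_\Gamma^2\,d\Pi_Y\le C(\log n)^q\sum_{j\ge1}R_n(2^j)+Cn^\gamma r_n .
\]
\end{theorem}

In all the applications below $r_n$ is polynomially smaller than the sum, so the last term is harmless.

\subsection{Supplementary assumptions}
For $1\le s\le2$, call $B\subset[0,1]^d$ a \emph{$C^s$ domain} if every point of $\partial B$ is the origin of orthonormal coordinates $(y',y_d)$ in which $B$ coincides, on $\{|y|<1/M\}$, with $\{y_d<\psi(y')\}$ for some $\psi$ with $\|\psi\|_{C^s}\le M$. For $\beta>0$ we consider three classes of images.
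\begin{itemize}
\item $\mathcal E(s,\beta)$ consists of the sums of at most $M$ terms $F\one_B$, where $\|F\|_{C^\beta[0,1]^d}\le M$ and $B\subset[0,1]^d$ is a $C^s$ domain or a simplex.
\item $\mathcal P(\beta)$ is the subclass in which every $B$ is a simplex.
\item $\mathcal{BV}$ consists of the functions supported in $[0,1]^d$ whose supremum norm and total variation are at most $M$.
\end{itemize}
The setting of \cite{CD} corresponds to $d=s=\beta=2$. The rescaled Shepp--Logan phantom lies in $\mathcal E(2,\beta)$ for every $\beta$.

\subsection{Results}
Define
\[
\rho_n=\begin{cases}
n^{-s/(2s+d-1)}\vee n^{-2\beta/(2\beta+d+1)}&\text{for }\mathcal E(s,\beta),\\
n^{-1/2}\vee n^{-2\beta/(2\beta+d+1)}&\text{for }\mathcal P(\beta),\\
n^{-1/(d+1)}&\text{for }\mathcal{BV}.
\end{cases}
\]

\begin{theorem}\label{thm:rates}
Assume \eqref{eq:op} with $a=1/2$. Let $1\le s\le2$ and $\beta>0$. For every $f_0$ in one of the three classes, with probability at least $1-C/n$,
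\[
\int\|f-f_0\|_\Gamma^2\,d\Pi_Y\le C(\log n)^{q+3d+3}\rho_n .
\]
\end{theorem}

For the X-ray transform the loss is the squared $L^2(\R^d)$ distance. Markov's inequality turns the bound into a rate of posterior contraction, and Jensen's inequality gives the same bound for the posterior mean. The rates are optimal up to logarithms, by a standard argument which we give in Appendix~\ref{app}; see also \cite{CD,AM}.

\begin{proposition}\label{pro:lower}
For the X-ray transform and $M$ large enough, the minimax squared $L^2$ risk over each of the three classes is at least $c\rho_n/\log n$.
\end{proposition}

In the plane, the same posterior thus attains $n^{-2/5}$ for curved edges, $n^{-1/3}$ for bounded variation, and $n^{-1/2}$ for piecewise constant polygonal images, all up to logarithms. In limited-angle tomography the same upper bounds hold for the visible part of the image.

Some limits should be stated. We have not optimized the power of the logarithm. The heat flow has order two, which is the reason for the condition $a<1$. For the same reason, when $a=1/2$ and $f_0\neq0$ is fixed, the bound of Theorem~\ref{thm:oracle} is never smaller than order $n^{-1/2}$. This is no restriction for classes with an edge of unknown position. For images without edges, it means that we obtain the minimax rate over $C^\beta$ only when $\beta\le(d+1)/2$. Finally, the results concern the white noise model and the base measure \eqref{eq:base}, which is not the one used in the simulations of \cite{NB}.

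\section{Proof of Theorem \ref{thm:oracle}}

\subsection{Sieve construction}
Define the mass of an atom by $\ms(z)=|u|\sqrt{\det\Sigma}$, and set
\[
K_1=K(d+1)+8,\qquad K_2=2K_1+2d+2,\qquad J=\lceil(K_2+1/a)\log_2n\rceil .
\]
Atoms in $\Z^\sharp=\{z:\ms(z)>n^{-K_1}\}$ are called \emph{heavy}, and the others \emph{light}. Write $f=f^\sharp+f^\flat$ accordingly, and let $N^\sharp$ be the number of heavy atoms. Since $\int_0^\infty(1\wedge ub)e^{-\eta u}u^{-1}du\le C(1+\log_+b)$, we have
\begin{equation}\label{eq:mass}
\nu(\Z^\sharp)\le\int(1\wedge n^{K_1}\ms)\,d\nu\le CL .
\end{equation}

Put $k_n=L^qnr_n$, so that $L^q\le k_n\le CL^qn$. For a constant $C_1$ chosen below, let $\Omega_n$ be the set of $\omega$ such that
\begin{enumerate}
\item $\sum_i|u_i|\le n^2$;
\item every heavy atom satisfies $|\mu|^2+\tr\Sigma\le n^2$;
\item the light atoms have total mass at most $n^{2-K_1}$;
\item $N^\sharp\le C_1k_n$.
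\end{enumerate}
On $\Omega_n$, all heavy atoms lie in the convex set
\[
\Z_n=\{z:\ |u|\le n^2,\ |\mu|\le n,\ n^{-K_2}I\preceq\Sigma\preceq n^2I\}.
\]
Conditions (1) and (3) give $\|f^\flat\|_1\le Cn^{-6}$ and $\|f^\flat\|_\infty\le n^2$, whence
\begin{equation}\label{eq:light}
\|f^\flat\|_2+\|f^\flat\|_A\le Cn^{-2}.
\end{equation}

We call a quantity \emph{negligible} if it is uniformly bounded by $n^{-k}$, where $k$ can be made as large as we wish by enlarging the constants $C$, $\kappa$ and $K_3$ below. The numbers $K_1$, $K_2$ and $J$ do not depend on $k$. We use finitely many such bounds, and fix $k$ so large that all the resulting errors are at most $4^{-J}/2$.

Call an atom $z$ \emph{regular} if $|u|\le L$, $|\mu|\le L$, $n^{-K}I\preceq\Sigma\preceq2LI$ and $\ms(z)\ge n^{-K(d+1)}$. The atoms of an element of $\G_N$ are regular. Let $B(z)$ be the cube of side $n^{-K_3}$ centered at a regular $z$. For $K_3$ large, \eqref{eq:base} gives
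\begin{equation}\label{eq:box}
B(z)\subset\Z^\sharp\cap\Z_n,\qquad\nu(B(z))\ge e^{-CL^q}.
\end{equation}
Moving $z$ within $B(z)$ changes $u\,g_{\mu,\Sigma}$ by a negligible amount in $L^1\cap L^2$.

\begin{lemma}\label{lem:sieve}
If $C_1$ is large enough, then with probability at least $1-2/n$,
\[
\int_{\Omega_n^c}(1+\|f-f_0\|_2^2)\,d\Pi_Y\le e^{-L^q}.
\]
\end{lemma}

\begin{proof}
We first bound $\Pi(\Omega_n^c)$. The variable $\sum|u_i|$ has a Gamma law, so (1) fails with probability at most $e^{-cn^2}$. Condition (2) fails with probability at most
\[
n^{K_1}\int\ms\,\one\{|\mu|^2+\tr\Sigma>n^2\}\,d\nu\le e^{-cn^2}.
\]
By \eqref{eq:mass} and the exponential formula for Poisson processes, both $\exp(n^{K_1}\sum_{\rm light}\ms(z_i))$ and $\exp(N^\sharp)$ have expectation at most $e^{CL}$. Markov's inequality for (3) and (4) now gives $\Pi(\Omega_n^c)\le e^{-C_1k_n/2}$ for $C_1$ large.

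Next we bound the denominator of the posterior, as in \cite{GGV}. Let $f_*\in\G_N$ attain $r_n$, with atoms $z_1,\dots,z_N$. Let $\mathcal U$ be the event that the heavy atoms can be listed as $z_k'\in B(z_k)$, $k\le N$, and that the light atoms satisfy (1) and (3). Heavy and light atoms are independent, so
\[
\Pi(\mathcal U)\ge\frac{e^{-\nu(\Z^\sharp)}}{2\,N!}\prod_{k\le N}\nu(B(z_k))\ge e^{-Ck_n}.
\]
On $\mathcal U$ we have $\|f-f_0\|_A^2\le Cr_n$. If $\bar f$ is the prior mean of $f$ given $\mathcal U$, Jensen's inequality yields
\[
\log\int e^{\ell}d\Pi\ge-Ck_n+\sqrt n\,Z(\bar f-f_0).
\]
The last term is a centered normal variable with variance at most $Cnr_n$. Hence $\int e^\ell d\Pi\ge e^{-C_0k_n}$ with probability at least $1-1/n$, for some $C_0$ independent of $C_1$.

Finally, $e^{\ell(f)}$ has expectation one for each $f$. By Fubini's theorem and the Cauchy--Schwarz inequality, the expectation of the integral in the statement, restricted to the last event, is at most $Ce^{C_0k_n}\Pi(\Omega_n^c)^{1/2}$. This is at most $e^{-2k_n}$ for $C_1$ large, and Markov's inequality concludes.
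\end{proof}

\subsection{Control of the noise}
Let $T_t$ be convolution with the $N(0,tI)$ density, and put
\[
U_t=I-T_t,\qquad\|\varphi\|_t^2=\langle\varphi,U_t\varphi\rangle_A=\int m(\xi)(1-e^{-t|\xi|^2/2})|\hat\varphi(\xi)|^2d\xi .
\]
We use $t\in\mathcal T=\{4^{-1},\dots,4^{-J}\}$. Let $P_0$, $P_j$ and $P_{>J}$ be the orthogonal projections on the frequencies $|\xi|\le1$, $2^{j-1}<|\xi|\le2^j$ and $|\xi|>2^J$. Let $\mathcal B$ consist of the identity and of the operators $U_tP_j$ and $U_tP_{>J}$, for $t\in\mathcal T$ and $0\le j\le J$. It has $O(L^2)$ elements.

\begin{lemma}\label{lem:noise}
With probability at least $1-1/n$, the following holds for all $S\in\mathcal B$, all $p\le n^2$ and all mixtures $\varphi$ of $p$ atoms in $\Z_n$:
\[
|Z(S\varphi)|\le C\sqrt{pL}\,\|S\varphi\|_A+\text{negligible}.
\]
\end{lemma}

\begin{proof}
Let $e_k$, $k\in\mathbb N^d$, be the Hermite functions. They are eigenfunctions of $|x|^2-\Delta$ with eigenvalues $d+2|k|$, where $|k|=k_1+\dots+k_d$. Since $|\hat e_k|\le1$, we have $\|Se_k\|_A\le C$. For Schwartz functions $\varphi$ we use the version $Z(S\varphi)=\sum_k\langle\varphi,e_k\rangle Z(Se_k)$. It satisfies
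\[
|Z(S\varphi)|\le X_S\,\|(|x|^2-\Delta)^d\varphi\|_2,\qquad X_S^2=\sum_k(d+2|k|)^{-2d}Z(Se_k)^2 .
\]
As $\mathbb EX_S^2\le C$, all the $X_S$ are at most $n$ outside an event of probability $CL^2n^{-2}$.

On $\Z_n$ the map $z\mapsto u\,g_{\mu,\Sigma}$ is Lipschitz with constant $n^C$, both for the norm in the last display and for $\|\cdot\|_A$. So, up to negligible errors, we may move each atom to a fixed net of $\Z_n$ with at most $n^C$ points. There are at most $n^{Cp}$ mixtures of $p$ atoms of this net. The Gaussian tail bound and a union bound over these mixtures, over $p$ and over $S$ finish the proof.
\end{proof}

In the likelihood we take $Z(f)=Z(f^\sharp)+Z(f^\flat)$, with the version above for the first term and any jointly measurable version for the second. This choice does not affect the posterior. By continuity in $(\mu,\Sigma)$, the identity
\[
Z(\varphi)-Z(T_t\varphi)=\sum_{j\le J}Z(U_tP_j\varphi)+Z(U_tP_{>J}\varphi)
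\]
holds almost surely for all finite mixtures $\varphi$ at once. From now on we work on the events of Lemmas~\ref{lem:sieve} and~\ref{lem:noise}.

\subsection{Blurring the mixing measure}
The operator $T_t$ acts on a single atom by
\[
\Theta_t(u,\mu,\Sigma)=\Bigl(u\sqrt{\det\Sigma/\det(\Sigma+tI)},\ \mu,\ \Sigma+tI\Bigr).
\]
This map is injective and preserves the mass $\ms$. It also preserves the measure $|u|^{-1}du\,d\mu\,d\Sigma$, because it translates $\Sigma$ and multiplies $u$ by a function of $\Sigma$. Let $\Theta_t\omega$ be obtained by applying $\Theta_t$ to the heavy atoms only, and set
\[
D_t(\omega)=\sum_{\rm heavy}\log\frac{\varrho(\Theta_tz_i)}{\varrho(z_i)}.
\]
We also allow $t=\infty$. Then $\Theta_\infty\omega$ is $\omega$ with its heavy atoms deleted, $D_\infty=-\nu(\Z^\sharp)$, $T_\infty=0$, $U_\infty=I$, and $\|\cdot\|_t$ stands for $\|\cdot\|_A$.

\begin{lemma}\label{lem:move}
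Let $z_1,\dots,z_p$ be regular atoms, with $p\le n^2/2$, and let $t\in\mathcal T\cup\{\infty\}$. Suppose that a measurable function $X$ satisfies
\[
\ell\bigl(f_{\Theta_t\omega+\zeta}\bigr)-\ell(f_\omega)+D_t(\omega)\ge X(\omega)
\]
for all $\omega\in\Omega_n$ and all $\zeta=\sum_k\delta_{z_k'}$ with $z_k'\in B(z_k)$. Then $\int_{\Omega_n}e^X\,d\Pi_Y\le e^{CpL^q}$.
\end{lemma}

\begin{proof}
For every measurable $H\ge0$,
\begin{equation}\label{eq:cov}
\int H(\Theta_t\omega)\,e^{D_t(\omega)}\,\Pi(d\omega)\le\int H\,d\Pi .
\end{equation}
To see this, condition on the light atoms. The expectation of $H$ is then
\[
e^{-\nu(\Z^\sharp)}\sum_{k\ge0}\frac1{k!}\int_{(\Z^\sharp)^k}H\,\prod_{i\le k}\varrho(z_i)\,\frac{du_i\,d\mu_i\,d\Sigma_i}{|u_i|}.
\]
For finite $t$, the left side of \eqref{eq:cov} is the same expression with $\Z^\sharp$ replaced by its subset $\Theta_t\Z^\sharp$. For $t=\infty$ it is the term $k=0$.

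Now put $H_0=e^\ell\,\one\{N^\sharp\le n^2\}$ and
\[
H(\omega)=\int_{B(z_1)\times\dots\times B(z_p)}H_0\Bigl(\omega+\sum_k\delta_{z_k'}\Bigr)\,\nu^{\otimes p}(dz').
\]
By the multivariate Mecke equation \cite[Theorem~4.4]{LP}, $\int H\,d\Pi$ is the expectation of $H_0(\omega)$ times the number of $p$-tuples of distinct atoms of $\omega$ lying in $B(z_1)\times\dots\times B(z_p)$. The cubes contain only heavy atoms, so $\int H\,d\Pi\le n^{2p}\int e^\ell d\Pi$.

For $\omega\in\Omega_n$ we have $N^\sharp+p\le n^2$. The hypothesis and \eqref{eq:box} therefore give $H(\Theta_t\omega)e^{D_t(\omega)}\ge e^{-CpL^q}e^{\ell(f_\omega)+X(\omega)}$. Insert this in \eqref{eq:cov} and divide by $\int e^\ell d\Pi$.
\end{proof}

The next lemma shows that the prior gain $D_t$ pays for the noise. It is the only place where $q>3$ is needed.

\begin{lemma}\label{lem:gain}
Let $t\in\mathcal T$, $\omega\in\Omega_n$ and $f_*\in\G_N$ with $N\le n^{3/2}$. Then $v=f^\sharp-f_*$ satisfies
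\[
\sqrt n\,|Z(U_tv)|\le\tfrac n8\|v\|_t^2+D_t(\omega)+CNL^2+t\,n^{1+\gamma}r_n .
\]
\end{lemma}

\begin{proof}
Write $w_i=w(\Sigma_i)$. For $j\ge1$, let $N_j$ be the number of heavy atoms with $4^jw_i\le\kappa L$, and let $v_j$ be their sum minus $f_*$. Put $N_0=N^\sharp$ and $v_0=v$. On $\Z_n$ we have
\begin{equation}\label{eq:decay}
|\hat g_{\mu,\Sigma}(\xi)|\le n^de^{-w(\Sigma)|\xi|^2/2}.
\end{equation}
Hence, for $\kappa$ large, $\|P_j(v-v_j)\|_A$ is negligible for $j\le J$. So is $\|P_{>J}v\|_A$, because $4^Jw\ge n^{K_2}$ on $\Z_n$. By Lemma~\ref{lem:noise}, the corresponding noise terms are negligible as well.

Next, $\|U_tP_j\varphi\|_A^2\le(1\wedge t4^j)\|P_j\varphi\|_t^2$. Applying Lemma~\ref{lem:noise} to $v_j$, which has $N_j+N$ atoms, we get
\[
\sqrt n\,|Z(U_tP_jv)|\le\tfrac n8\|P_jv\|_t^2+CL(1\wedge t4^j)(N_j+N)+\text{negligible}.
\]
We sum over $j\le J\le CL$. For each heavy atom,
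\[
\sum_{j\ge1:\ 4^jw_i\le\kappa L}(1\wedge t4^j)\le C\log(1+\kappa Lt/w_i)\le CL\log(1+t/w_i).
\]
Therefore
\begin{equation}\label{eq:cost}
\sqrt n\,|Z(U_tv)|\le\tfrac n8\|v\|_t^2+CL^2\sum_{\rm heavy}\log(1+t/w_i)+CLtN^\sharp+CNL^2+\text{negligible}.
\end{equation}

On the other hand, $\Theta_t$ decreases $|u|$, adds $td$ to $\tr\Sigma$ and adds $t$ to $w(\Sigma)$. So
\[
D_t\ge\sum_{\rm heavy}\bigl(V(w_i)-V(w_i+t)\bigr)-tdN^\sharp,
\]
and each term of the sum is nonnegative. Using $x^q-y^q\ge x^{q-1}(x-y)$ for $x\ge y\ge0$, we find for $w,t\le1$ that
\begin{align*}
V(w)-V(w+t)&\ge\log^{q-1}(1+1/w)\,\log\Bigl(1+\frac t{w(1+w+t)}\Bigr)\\
&\ge\tfrac13\log^{q-1}(1/w)\,\log(1+t/w).
\end{align*}
If $w_i\le n^{-\gamma/2}$, this exceeds $CL^2\log(1+t/w_i)$, since $q-1>2$. If $w_i>n^{-\gamma/2}$, then $\log(1+t/w_i)\le tn^{\gamma/2}$. Thus the second and third terms on the right of \eqref{eq:cost} add up to at most $D_t+CtL^2n^{\gamma/2}N^\sharp$. We conclude with $N^\sharp\le C_1L^qnr_n$ and $nr_n\ge1$.
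\end{proof}

\subsection{The oracle inequality at one scale}

\begin{proposition}\label{pro:scale}
For $t\in\mathcal T$ and $f_*\in\G_N$ with $N\le n^{3/2}$,
\begin{equation}\label{eq:scale}
\int_{\Omega_n}\|f-f_0\|_t^2\,d\Pi_Y\le C\Bigl\{\|f_0-f_*\|_t^2+\frac{NL^q}n+tn^\gamma r_n+t^an^{-4}\Bigr\}.
\end{equation}
Moreover $\int_{\Omega_n}\|f-f_0\|_A^2\,d\Pi_Y\le CL^{q+1}r_n$.
\end{proposition}

\begin{proof}
The function $U_tf_*=f_*-T_tf_*$ is a mixture of $p\le2N$ regular atoms $z_1,\dots,z_p$. We apply Lemma~\ref{lem:move} with these atoms. For $\omega\in\Omega_n$, put $v=f^\sharp-f_*$ and $e=f_*+f^\flat-f_0$, so that $f-f_0=v+e$. The mixture after the move is
\[
f_{\Theta_t\omega+\zeta}=T_tf^\sharp+f^\flat+U_tf_*+\epsilon=f-U_tv+\epsilon .
\]
Here $\epsilon$ accounts for the displacement of the new atoms within their cubes. It is a mixture of at most $4N$ atoms of $\Z_n$, and $\|\epsilon\|_A$ is negligible. By Lemma~\ref{lem:noise} so is $Z(\epsilon)$. Since $\|f-U_tv-f_0\|_A\le n^C$, the effect of $\epsilon$ on $\ell$ is negligible.

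We have $\|U_tv\|_A\le\|v\|_t$ and $|\langle e,U_tv\rangle_A|\le\frac14\|v\|_t^2+\|e\|_t^2$. Consequently
\begin{align}
\ell(f-U_tv)-\ell(f)&=n\langle v+e,U_tv\rangle_A-\tfrac n2\|U_tv\|_A^2-\sqrt n\,Z(U_tv)\notag\\
&\ge\tfrac n4\|v\|_t^2-n\|e\|_t^2-\sqrt n\,Z(U_tv).\label{eq:lik}
\end{align}
Since $1-e^{-x}\le x^a$, \eqref{eq:op} gives $\|\varphi\|_t^2\le Mt^a\|\varphi\|_2^2$. With \eqref{eq:light} this yields
\[
\|e\|_t^2\le2\|f_0-f_*\|_t^2+Ct^an^{-4}.
\]

Let $\Xi$ be $n$ times the expression in braces in \eqref{eq:scale}. It is deterministic and at least $t$. By \eqref{eq:lik} and Lemma~\ref{lem:gain}, the hypothesis of Lemma~\ref{lem:move} holds with $X=\frac n8\|v\|_t^2-C\Xi$. Therefore
\[
\int_{\Omega_n}\exp\bigl(\tfrac n8\|v\|_t^2\bigr)\,d\Pi_Y\le e^{C\Xi}.
\]
Apply Jensen's inequality to $\Pi_Y(\cdot\mid\Omega_n)$ and use $x\log(1/x)\le1-x$. This gives
\[
\frac n8\int_{\Omega_n}\|v\|_t^2\,d\Pi_Y\le C\Xi+\Pi_Y(\Omega_n^c).
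\]
The last term is at most $e^{-L^q}\le4^{-J}\le\Xi$. As $f-f_0=v+e$, this proves \eqref{eq:scale}.

For the second claim we repeat the argument with $t=\infty$ and with $f_*$ attaining $r_n$. Inequality \eqref{eq:lik} is unchanged. Now $\|e\|_A^2\le Cr_n$ and $D_\infty\ge-CL$, and Lemma~\ref{lem:noise} gives directly
\[
\sqrt n\,|Z(v)|\le\tfrac n8\|v\|_A^2+CL(N^\sharp+N+1)\le\tfrac n8\|v\|_A^2+CLk_n .
\]
So the same conclusion holds with $\Xi=Lk_n$.
\end{proof}

\subsection{Summing over frequencies}
Let $1\le j\le J$, $\lambda=2^j$ and $t=\lambda^{-2}$. By \eqref{eq:op},
\[
c\,\|P_j\varphi\|_\Gamma^2\le t^{-a}\|\varphi\|_t^2\le M\|\varphi\|_{(\lambda)}^2 .
\]
A mixture attaining $R_n(\lambda)$ has $N\le M^2n$ atoms, by comparison with $f_*=0$. Using it in \eqref{eq:scale}, we obtain
\[
\int_{\Omega_n}\|P_j(f-f_0)\|_\Gamma^2\,d\Pi_Y\le C\bigl\{L^qR_n(2^j)+4^{-(1-a)j}n^\gamma r_n+n^{-4}\bigr\}.
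\]
Since $a<1$, the last two terms sum over $j\le J$ to at most $Cn^\gamma r_n$.

For the low frequencies, $\|P_0\varphi\|_\Gamma\le C\|\varphi\|_A$, and the second claim of Proposition~\ref{pro:scale} gives a contribution of at most $Cn^\gamma r_n$.

For the high frequencies, \eqref{eq:light} and \eqref{eq:decay} show that $\|P_{>J}f\|_2\le Cn^{-2}$ on $\Omega_n$. For $j>J$ we have $4^{aj}/n\ge n>\|f_0\|_2^2$, so the minimum in $R_n(2^j)$ is attained at $N=0$. Thus $\|P_{>J}f_0\|_2^2\le C\sum_{j>J}R_n(2^j)$.

Lemma~\ref{lem:sieve} bounds the contribution of $\Omega_n^c$, and Theorem~\ref{thm:oracle} follows. \qed

\section{Proof of Theorem \ref{thm:rates}}

\subsection{Approximation of functions}
Anisotropic Gaussians are known to match the $L^2$ approximation rates of curvelets in the plane \cite{EHR}. We need other norms, all dimensions and bounds on the parameters, so we argue directly from the fact that a product of Gaussians is a Gaussian.

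\begin{lemma}\label{lem:simplex}
There is $K=K(d)$ with the following property. Let $\Delta\subset[0,1]^d$ be a simplex, and $p$ a polynomial of degree at most $d$ whose coefficients are bounded by a constant. Then some $f_*\in\G_N$, with $N\le CL^{3d+2}$, satisfies
\[
\|p\one_\Delta-f_*\|_1+\|p\one_\Delta-f_*\|_2\le Cn^{-3}.
\]
\end{lemma}

\begin{proof}
Put $\varepsilon=n^{-7}$. By a \emph{term} we mean a function $b\,e^{-(y-y_0)^2/(2\tau^2)}$ on $\R$ with $|b|\le C$, $|y_0|\le C\sqrt L$ and $n^{-15}\le\tau\le1$. Let $\phi_\sigma$ be the $N(0,\sigma^2)$ density.

\emph{Step 1.} We construct a sum $\chi$ of $CL^2$ terms such that $|\chi|\le2$, and $|\chi-\one_{[0,1]}|\le\varepsilon$ outside the $\varepsilon$-neighborhood of $\{0,1\}$.

Let $\chi_\sigma=\one_{[0,1]}*\phi_\sigma$ and $\sigma_j=2^{-j}$, and choose $j_0$ with $\sigma_{j_0}\asymp\varepsilon^2$. It is enough to approximate $\chi_{\sigma_{j_0}}$ uniformly within $\varepsilon/2$. By telescoping,
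\[
\chi_{\sigma_{j_0}}=\sum_{j=0}^{j_0}\phi_{\sigma_j}*H_j,\qquad H_0=\one_{[0,1]},\quad H_j=\one_{[0,1]}-\chi_{\sqrt3\sigma_j}\quad(j\ge1).
\]
Fix $j$, and put $\tau=\sigma_j/\sqrt2$, $\varpi=\tau/\sqrt L$ and $G=\phi_\tau*H_j$. Poisson summation gives
\[
\varpi\sum_{x\in\varpi\mathbb Z}\phi_\tau(y-x)\phi_\tau(x-y')=\phi_{\sigma_j}(y-y')\bigl(1+O(n^{-\pi^2})\bigr).
\]
Since $|H_j|\le1$, it follows that $\phi_{\sigma_j}*H_j(y)=\varpi\sum_xG(x)\phi_\tau(y-x)+O(n^{-9})$. Moreover $|G(x)|\le C\exp\{-\operatorname{dist}(x,\{0,1\})^2/(14\tau^2)\}$. So we may keep only the $CL$ nodes within $C\tau\sqrt L$ of $\{0,1\}$, at a further cost $O(n^{-9})$. Summing over $j\le j_0\le CL$ gives $\chi$.

\emph{Step 2.} With $\varpi=L^{-1/2}$, put $\psi(y)=\varpi\sum x\,\phi_1(y-x)$, the sum running over $x\in\varpi\mathbb Z$ with $|x|\le C\sqrt L$. This is a sum of $CL$ terms, and $|\psi|\le C\sqrt L$. Poisson summation gives $|\psi(y)-y|\le\varepsilon$ on $[0,1]$.

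\emph{Step 3.} If $|\Delta|\le n^{-6}$, take $f_*=0$. Otherwise let $\vartheta_0,\dots,\vartheta_d$ be the barycentric coordinates of $\Delta$, with vertices $v_0,\dots,v_d$, and consider
\[
\Phi(x)=p\bigl(\psi(x_1),\dots,\psi(x_d)\bigr)\prod_{i=0}^d\chi(\vartheta_i(x)).
\]
Expanding gives $CL^{3d+2}$ functions $u\,g_{\mu,\Sigma}$ with $|u|\le C$. From $x=\sum_i\vartheta_i(x)v_i$ we get
\[
\Sigma^{-1}\succeq\sum_i\nabla\vartheta_i\nabla\vartheta_i^\top\succeq\frac I{d(d+1)}.
\]
From $|\nabla\vartheta_i|\le C/|\Delta|$ we get $\Sigma\succeq n^{-K}I$ for $K$ large. Discard the functions with $|u|<n^{-K}$. For each remaining one, every one-dimensional Gaussian factor is at least $cn^{-K}$ at the point $\mu$. Hence $|\vartheta_i(\mu)|\le C\sqrt L$ for all $i$, and $|\mu|\le C\sqrt L\le L$. So the remaining sum $f_*$ belongs to some $\G_N$.

Outside the ball $\{|x|\le2L\}$, the $L^1$ and $L^2$ norms of $f_*$ are at most $e^{-cL^2}$. Inside it, $|\Phi-p\one_\Delta|\le\varepsilon L^C$, except on $2(d+1)$ slabs of width at most $C\varepsilon$, where $|\Phi-p\one_\Delta|\le L^C$. These bounds give the stated error.
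\end{proof}

Call a sum of $N$ functions $p\one_\Delta$ as in the lemma a \emph{piecewise polynomial of size $N$}. Write $\rho=\rho_n$, and note that $\rho\ge n^{-1/2}$. For each class we find $2\le\Lambda\le n$ such that the following hold, with $\lambda$ running over the powers of two.
\begin{enumerate}
\item[(A)] $\sum_{\lambda\ge\Lambda}\|f_0\|_{(\lambda)}^2\le CL\rho$.
\item[(B)] For each $\lambda<\Lambda$, some piecewise polynomial $P$ of size $N$ satisfies $\lambda N/n+\|f_0-P\|_{(\lambda)}^2\le CL\rho$.
\item[(C)] Some piecewise polynomial $P$ of size $N$ satisfies $N/n+\|f_0-P\|_A^2\le C\rho\,n^{-c}$.
\end{enumerate}
All these sizes are at most $n$, so Lemma~\ref{lem:simplex} replaces $P$ by a Gaussian mixture with error $Cn^{-2}$. We obtain $\sum_jR_n(2^j)\le CL^{3d+3}\rho$, and $n^\gamma r_n\le\rho$ for $\gamma$ small. Theorem~\ref{thm:rates} then follows from Theorem~\ref{thm:oracle}.

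We shall use the following bound, valid for $a=1/2$:
\begin{equation}\label{eq:modulus}
\|\varphi\|_{(\lambda)}^2\le\frac1\lambda\int_0^\lambda\int_{|\xi|>k}|\hat\varphi(\xi)|^2\,d\xi\,dk\le\frac C\lambda\int_0^\lambda\sup_{|y|\le1/k}\|\varphi(\cdot+y)-\varphi\|_2^2\,dk .
\end{equation}
The first inequality holds because the weight in $\|\cdot\|_{(\lambda)}$ is at most $1\wedge(|\xi|/\lambda)$. The second follows by averaging $|e^{iy\cdot\xi}-1|^2$ over $|y|\le1/k$.

Also, if $\varphi$ has integral zero on every cube of a grid of side $h$, then Poincar\'e's inequality and duality give $\int|\xi|^{-2}|\hat\varphi|^2\le Ch^2\|\varphi\|_2^2$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:poincare}
\|\varphi\|_A^2\le Ch\|\varphi\|_2^2 .
\end{equation}

\subsection{Piecewise smooth images}
By linearity we may take $f_0=F\one_B$. Decreasing $\beta$ if necessary, we may assume that
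\[
\rho=h_n^{2\beta},\qquad h_n=n^{-1/(2\beta+d+1)}.
\]
Then $n\rho=h_n^{-d-1}$, and $2\beta\le d+1$ because $\rho\ge n^{-1/2}$. Put $\sigma=1\wedge2\beta$ and $\Lambda=\rho^{-1/\sigma}$. Thus $\Lambda=1/\rho\ge1/h_n$ if $\beta\ge1/2$, and $\Lambda=1/h_n$ otherwise.

The boundary of $B$ is covered by a bounded number of Lipschitz graphs. So it meets at most $Cb^{1-d}$ dyadic cubes of side $b$, and its $b$-neighborhood has volume at most $Cb$. It follows that $\|f_0(\cdot+y)-f_0\|_2^2\le C|y|^\sigma$ for $|y|\le1$. By \eqref{eq:modulus}, $\|f_0\|_{(\lambda)}^2\le C\lambda^{-\sigma}\log(2\lambda)$, which proves (A).

\emph{The edge.} We use the wedgelet construction of \cite{Don}. If $B$ is a simplex, put $B'=B$ and $N_e=0$. Otherwise take a dyadic number $b\asymp\rho^{1/s}$. In each dyadic cube of side $b$ that meets $\partial B$, replace $B$ by the half-space given by a Taylor polynomial of the local graph, of degree one if $s>1$ and zero if $s=1$. The resulting set $B'$ satisfies $|B\triangle B'|\le Cb^s\le C\rho$. Put $N_e=b^{1-d}$. Then
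\begin{equation}\label{eq:edge}
\Lambda N_e\le Cn\rho .
\end{equation}
For $\beta\ge1/2$ this is the inequality $\rho\ge n^{-s/(2s+d-1)}$. For $\beta<1/2$ it follows from $b\ge c\rho\ge ch_n$.

\emph{The interior.} Let $h\le1$ be dyadic. On each dyadic cube of side $h$, let $F_h$ be the Taylor polynomial of $F$ of the largest degree smaller than $\beta$, shifted by a constant so that $(F-F_h)\one_B$ has integral zero on the cube. Then $|F-F_h|\le Ch^\beta$. Within a cube, the increment of $F-F_h$ over a vector $y$ is at most $Ch^\beta(|y|/h)^{\beta\wedge1}$.

Set $P=F_h\one_{B'}$. To count its pieces, subdivide $[0,1]^d$ dyadically, down to side $h$ everywhere and, if $B$ is not a simplex, down to side $b$ along $\partial B$. This gives at most $C(h^{-d}+N_e)$ cubes. Each meets $B'$ in a convex polytope with a bounded number of facets. So $P$ has size $N\le C(h^{-d}+N_e)$. The error is $f_0-P=e_1+e_2$, where
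\[
e_1=(F-F_h)\one_B,\qquad e_2=F_h(\one_B-\one_{B'}).
\]
The function $e_2$ is bounded and supported on a set of measure at most $C\rho$, so $\|e_2\|_{(\lambda)}^2\le C\rho$.

\emph{Proof of (B).} Take $h\asymp h_n\vee(\lambda/(n\rho))^{1/d}$. The second term is the larger one exactly when $\lambda>1/h_n$. In that case $\beta>1/2$ and $\lambda<1/\rho\le n\rho$, so we can take $h\le1$. With \eqref{eq:edge} we get $\lambda N/n\le C\rho$ in both cases.

If $\lambda\le1/h_n$, then $\|e_1\|_{(\lambda)}^2\le Ch_n^{2\beta}=C\rho$. Suppose that $\lambda>1/h_n$. For $|y|\le h$, the points $x$ of the support such that $x$ and $x+y$ are separated by the grid or by $\partial B$ form a set of measure at most $C|y|/h$. Since $\beta>1/2$, it follows that, for all $y$,
\[
\|e_1(\cdot+y)-e_1\|_2^2\le Ch^{2\beta}(1\wedge|y|/h).
\]
By \eqref{eq:modulus}, and because $2\beta\le d+1$ and $h\ge ch_n$,
\[
\|e_1\|_{(\lambda)}^2\le CL\frac{h^{2\beta-1}}\lambda\le CL\frac{h^{2\beta-1-d}}{n\rho}\le CL\frac{h_n^{2\beta-1-d}}{n\rho}=CL\rho .
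\]

\emph{Proof of (C).} Take $h\asymp h_n$. Then $N/n\le C\rho h_n$ by \eqref{eq:edge}, and $\|e_1\|_A^2\le C\rho h_n$ by \eqref{eq:poincare}. The Hardy--Littlewood--Sobolev inequality gives $\|e_2\|_A^2\le C\|e_2\|_{2d/(d+1)}^2\le C\rho^{1+1/d}$.

\subsection{Images of bounded variation}
Here $\rho=n^{-1/(d+1)}$, and we take $\Lambda=1/\rho$. Since $\|f_0(\cdot+y)-f_0\|_2^2\le2M^2|y|$, (A) follows from \eqref{eq:modulus}.

Let $E_hf_0$ be obtained by averaging $f_0$ over the dyadic cubes of side $h$. The $L^1$ Poincar\'e inequality and the bound on $f_0$ give $\|f_0-E_hf_0\|_2^2\le Ch$. With $P=E_hf_0$ and $h\asymp n^{-1/(d+2)}$, \eqref{eq:poincare} yields $N/n+\|f_0-P\|_A^2\le Cn^{-2/(d+2)}$. This proves (C), because $2/(d+2)>1/(d+1)$.

For (B), expand $f_0$ in the orthonormal Haar basis of $[0,1]^d$. By the same Poincar\'e inequality, the coefficients attached to the cubes of side $1/k$, with $k$ dyadic, have $\ell^1$ norm at most $Ck^{d/2-1}$. Let $P$ consist of the mean and of the terms with $k\le1/\rho$ whose coefficient exceeds $\tau_k=\lambda/\sqrt{nk}$ in absolute value. Each term is bounded by a constant, so $P$ is a piecewise polynomial, and its size satisfies
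\[
\frac{\lambda N}n\le\frac{C\lambda}n\Bigl(1+\sum_{k\le1/\rho}\frac{k^{d/2-1}}{\tau_k}\Bigr)\le C\rho+\frac C{\sqrt n}\sum_{k\le1/\rho}k^{(d-1)/2}\le C\rho .
\]
The levels $k>1/\rho$ contribute at most $C\rho$ to the squared $L^2$ error. Let $e_k$ be the sum of the terms discarded at a level $k\le1/\rho$. Then $\|e_k\|_2^2\le C\tau_kk^{d/2-1}$. As $e_k$ is constant on the dyadic cubes of side $1/(2k)$,
\[
\|e_k(\cdot+y)-e_k\|_2^2\le C(1\wedge k|y|)\,\|e_k\|_2^2 .
\]
Now \eqref{eq:modulus} gives
\[
\|e_k\|_{(\lambda)}^2\le CL\,\frac k\lambda\,\|e_k\|_2^2\le CL\,\frac{k^{(d-1)/2}}{\sqrt n}.
\]
These bounds grow geometrically in $k$, and the last one is at most $CL\rho$. The triangle inequality proves (B), and completes the proof of Theorem~\ref{thm:rates}. \qed

\appendix
\section{Proof of Proposition \ref{pro:lower}}\label{app}

We use Assouad's lemma \cite[Section~2.7]{Tsy} in the following form. Suppose that $\varphi_1,\dots,\varphi_p$ have disjoint supports, that $n\|\varphi_k\|_A^2\le C$ for all $k$, and that the class contains $f^0+\sum_k\epsilon_k\varphi_k$ for every $\epsilon\in\{0,1\}^p$. Then the minimax squared risk is at least $c\sum_k\|\varphi_k\|_2^2$.

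For the interior, take $f^0=0$ and $p\asymp h^{-d}$ smooth bumps $h^\beta\varphi((x-x_k)/h)$, with $h=n^{-1/(2\beta+d+1)}$. By scaling, $\|\varphi_k\|_A^2=Ch^{2\beta+d+1}=C/n$. This gives the lower bound $ch^{2\beta}$ for $\mathcal P(\beta)$ and for $\mathcal E(s,\beta)$.

For the edges, let $E$ lie in a box with $d-1$ sides of length $b$ and one side of length $\delta\le b$. The function $|\xi|^{-1}$ is the Fourier transform of a multiple of $|x|^{1-d}$, so
\[
\|\one_E\|_A^2=C\iint_{E\times E}|x-y|^{1-d}\,dx\,dy\le Cb^{d-1}\delta^2\log(2b/\delta).
\]
Let $f^0$ be the indicator of a smooth convex body whose boundary has a flat part. Attach to this part $p\asymp b^{1-d}$ disjoint smooth bumps of width $b$ and height $\delta=cb^s$, where $b=(nL)^{-1/(2s+d-1)}$, and let $\varphi_k$ be their indicators. All the resulting sets are $C^s$ domains, and $n\|\varphi_k\|_A^2\le C$. We obtain the lower bound $c(nL)^{-s/(2s+d-1)}$ for $\mathcal E(s,\beta)$. For $s=1$ these sets have bounded perimeter, which gives the bound for $\mathcal{BV}$.

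For $\mathcal P(\beta)$, take $f^0=0$, $p=1$, and a box $E$ with $b=1$ and $\delta=(nL)^{-1/2}$. This gives the lower bound $c(nL)^{-1/2}$. \qed

\begin{thebibliography}{99}
\bibitem{AC} S. Agapiou and I. Castillo. Heavy-tailed Bayesian nonparametric adaptation. \emph{Ann. Statist.} 52, 2024.
\bibitem{AW} S. Agapiou and S. Wang. Laplace priors and spatial inhomogeneity in Bayesian inverse problems. \emph{Bernoulli} 30, 2024.
\bibitem{CDB} A. Canale and P. De Blasi. Posterior asymptotics of nonparametric location-scale mixtures for multivariate density estimation. \emph{Bernoulli} 23, 2017.
\bibitem{CD} E. J. Cand\`es and D. L. Donoho. Recovering edges in ill-posed inverse problems: optimality of curvelet frames. \emph{Ann. Statist.} 30:784--842, 2002.
\bibitem{CR} I. Castillo and J. Rousseau. A Bernstein--von Mises theorem for smooth functionals in semiparametric models. \emph{Ann. Statist.} 43, 2015.
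\bibitem{CEGL} F. Colonna, G. Easley, K. Guo and D. Labate. Radon transform inversion using the shearlet representation. \emph{Appl. Comput. Harmon. Anal.} 29, 2010.
\bibitem{JZ} R. de Jonge and J. H. van Zanten. Adaptive nonparametric Bayesian inference using location-scale mixture priors. \emph{Ann. Statist.} 38, 2010.
\bibitem{AM} M. del \'Alamo and A. Munk. Total variation multiscale estimators for linear inverse problems. arXiv:1905.08515.
\bibitem{Don} D. L. Donoho. Wedgelets: nearly minimax estimation of edges. \emph{Ann. Statist.} 27, 1999.
\bibitem{EHR} W. Erb, T. Hangelbroek and A. Ron. Anisotropic Gaussian approximation in $L_2(\R^2)$. arXiv:1910.10319.
\bibitem{GGV} S. Ghosal, J. K. Ghosh and A. W. van der Vaart. Convergence rates of posterior distributions. \emph{Ann. Statist.} 28, 2000.
\bibitem{GVY} S. Gugushvili, A. W. van der Vaart and D. Yan. Bayesian linear inverse problems in regularity scales. arXiv:1802.08992.
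\bibitem{HRS} M. Hoffmann, J. Rousseau and J. Schmidt-Hieber. On adaptive posterior concentration rates. \emph{Ann. Statist.} 43, 2015.
\bibitem{KS} B. Knapik and J.-B. Salomond. A general approach to posterior contraction in nonparametric inverse problems. \emph{Bernoulli} 24, 2018.
\bibitem{LP} G. Last and M. Penrose. \emph{Lectures on the Poisson Process}. Cambridge University Press, 2018.
\bibitem{MNP} F. Monard, R. Nickl and G. P. Paternain. Efficient nonparametric Bayesian inference for X-ray transforms. \emph{Ann. Statist.} 47, 2019.
\bibitem{Nat} F. Natterer. \emph{The Mathematics of Computerized Tomography}. Wiley, 1986.
\bibitem{NB} Z. Naulet and \'E. Barat. Some aspects of symmetric Gamma process mixtures. arXiv:1504.00476.
\bibitem{NR} Z. Naulet and J. Rousseau. Tails assumptions and posterior concentration rates for mixtures of Gaussians. arXiv:1608.06536.
\bibitem{Ray} K. Ray. Bayesian inverse problems with non-conjugate priors. \emph{Electron. J. Stat.} 7, 2013.
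\bibitem{Tsy} A. B. Tsybakov. \emph{Introduction to Nonparametric Estimation}. Springer, 2009.
\bibitem{WCT} R. L. Wolpert, M. A. Clyde and C. Tu. Stochastic expansions using continuous dictionaries: L\'evy adaptive regression kernels. \emph{Ann. Statist.} 39, 2011.
\bibitem{Zha} R. Zha et al. R$^2$-Gaussian: rectifying radiative Gaussian splatting for tomographic reconstruction. \emph{Advances in Neural Information Processing Systems} 37, 2024.
\end{thebibliography}

\end{document}
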